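# Single-Shot Mapping of the Excited-State Phases of a Ferromagnetic Quantum Gas at the Heisenberg Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The excited states of an isolated many-body system can form phases that meet at a critical energy. For a ferromagnetic spin-1 condensate of $N$ atoms, these phases have been mapped by interferometry, with postselection against magnetic-field noise and with states whose energy per atom is uncertain by order $N^{-1/2}$. Here we show theoretically that one probe spin identifies the phase in a single run with a resolution of order $1/N$. The measurement is nondestructive, applies to unknown states, and is exactly independent of the linear Zeeman noise shared by probe and gas. We prove error bounds at finite $N$ for a duration polylogarithmic in $N$. Product states then suffice to map the entire phase diagram with this resolution.

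---

Order parameters turn qualitative differences between quantum states into measurable numbers. Well-isolated atomic gases make it possible to seek such numbers far above the ground state. There, excited-state quantum phase transitions (ESQPTs) divide the spectrum into phases, and energy becomes a control parameter [1].

For a ferromagnetic spinor Bose-Einstein condensate, Feldmann *et al.* labeled these phases by a winding number of the mean-field motion [2]. Meyer-Hoppe *et al.* then measured the phase diagram [3]. Their interferometer requires a known initial state, a prediction of its oscillation period, and averaging over runs. Magnetic-field noise [4] is suppressed by postselection. Moreover, the coherent states that give high contrast have an energy spread of order $\sqrt N$, which blurs the transition over many levels. Recent numerics find a dip in eigenstate fluctuations much closer to the critical energy [5], but a dip marks the transition without labeling the phases.

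Other approaches start from the spectrum. Levels of neighboring symmetry sectors pair up below the critical energy [6,7], a pattern related to quantum monodromy [8,9]. In models with a broken parity, the pairing yields a conserved phase label [10]. With a continuous symmetry the doublets remain weakly split, which spoils infinite-time order parameters at finite size [7]. A coupled qubit signals an ESQPT through its decoherence [11]. Phase estimation could measure the energy itself, but needs an ancilla that controls the full many-body evolution [12].

In this Letter, we show that a weakly coupled probe spin performs an almost projective measurement of the excited-state phase. The energy window left undecided has a width independent of $N$. This improves the resolution per atom from $N^{-1/2}$ to $N^{-1}$ and removes the need for postselection and for knowledge of the state. The result is analytical; we report no experiment or simulation.

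We use the single-mode Hamiltonian of Ref. [3], with $\hbar$ and the interaction strength $\Omega$ set to one,

$$
\hat H=q\hat N_s-\frac{\hat L_x^2+\hat L_y^2}{2N}+1 . \tag{1}
$$

Here $\hat N_s=\hat N_{+1}+\hat N_{-1}$, $\hat{\mathbf L}$ is the collective spin, and $q$ is the quadratic Zeeman energy. Eigenstates have an energy $E$ and a magnetization $\hat L_z=M$.

An ESQPT exists for $0<|q|<2$, which we assume. It lies at $E_c=\min(0,qN)$, and the spectrum ends near $E_{\max}=\max(0,qN)$. Below $E_c$ is the broken-axisymmetry-like phase BA′. Above it is the polar-like phase P′ for $q>0$, or the twin-Fock-like phase TF′ for $q<0$. We write $D=|E-E_c|$.

The phases differ in the motion of the transverse spin. In BA′ it keeps its direction, whereas in P′ and TF′ it reverses after each population oscillation [2]. Only BA′ therefore has a spectral line at the Larmor frequency. We detect this line with a spin 1/2 that has the same Larmor frequency $\omega(t)$ as the gas,

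$$
\hat H_{\rm tot}=\hat H+\omega(t)\Big(\hat L_z+\frac{\hat\sigma_z}{2}\Big)+\delta(t)\frac{\hat\sigma_z}{2}+\kappa(t)\hat V,\qquad
\hat V=\frac{\hat L_+\hat\sigma_-+\hat L_-\hat\sigma_+}{N}. \tag{2}
$$

The term containing $\omega(t)$ commutes with all others. Field noise of any amplitude and spectrum thus drops out of the probe statistics.

The probe starts in $|\!\uparrow\rangle$ and is swept through resonance in a time $t_f$,

$$
\delta=-\delta_0\cos\frac{\pi t}{t_f},\qquad \kappa=\kappa_0\sin\frac{\pi t}{t_f},\qquad \delta_0=\frac{c_1}{\ln N},\qquad \kappa_0=\frac{c_2}{\ln N}. \tag{3}
$$

Our order parameter $\mathcal O$ is the probability that it ends in $|\!\downarrow\rangle$.

We call an eigenstate *admissible* if $D\ge D_0$ and either $|M|\le|E|^{3/5}$ or $E\ge E_{\max}-\sqrt N$. At zero magnetization, where the phase diagram is defined, every level with $D\ge D_0$ is admissible.

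**Theorem.** *There are positive constants $D_0,c_1,c_2,C$, depending only on $q$, such that the following holds for all sufficiently large $N$ and every $\omega(t)$. Let*

$$
\varepsilon=C\left(\frac{\ln^4N}{t_f}+\frac{t_f}{N^{1/4}}\right). \tag{4}
$$

*For any superposition or mixture of admissible states,*

$$
\mathcal O\ge1-\varepsilon^2\ \text{ if all lie in BA}',\qquad \mathcal O\le\varepsilon^2\ \text{ if all lie in P}'\text{ or TF}'. \tag{5}
$$

*Up to phases and an error of norm $\varepsilon$, each admissible P′ or TF′ eigenstate is unchanged. Each admissible BA′ eigenstate is transferred to one with magnetization $M+1$ and an energy shift below $\delta_0$.*

Any fixed error is therefore reached with $t_f\propto\ln^4N$. For an arbitrary state with weights $W_-$ and $W_+$ on the admissible levels below and above $E_c$, the triangle inequality gives $W_--3\varepsilon\le\mathcal O\le1-W_++3\varepsilon$.

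The proof, given in the Supplemental Material, rests on two spectral results that hold all the way down to $D=D_0$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants depending only on $q$. Let $T=\ln(2+N/D)$, the scale of the oscillation period.

**(A)** In BA′, the admissible levels of sectors $M$ and $M+1$ form doublets $\psi,\tilde\psi$ with

$$
|E-\tilde E|\lesssim\frac{D^{-1/3}}{T},\qquad |\langle\tilde\psi|\hat L_+|\psi\rangle|\asymp\frac NT,\qquad \|\hat L_+\psi\|^2+\|\hat L_-\tilde\psi\|^2\lesssim\frac{N^2}{T}. \tag{6}
$$

All other levels of the two sectors are at a distance $\gtrsim1/T$.

**(B)** In P′ and TF′, each admissible level below $E_{\max}-\sqrt N$ is at a distance $\gtrsim1/\ln N$ from all other levels of its own and the neighboring sectors.

The sweep is wide enough to cross every doublet resonance in (A), and too narrow to reach any resonance in (B).

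Mapping the diagram also requires sharp initial energies. The equal-population states used in Ref. [3] have $\Delta H\simeq|q|\sqrt N/2$. Since our readout needs no interferometric contrast, we can instead choose the coherent state of the desired energy at the turning point closest to the unstable fixed point. It has

$$
\Delta H\lesssim\sqrt D+1 , \tag{7}
$$

and is prepared by a radio-frequency pulse and a phase shift, as in Ref. [3]. For $D\ge2D_0$, a single run then misidentifies the phase with probability $\lesssim\varepsilon+D^{-1/5}+N^{-1/10}$.

At any fixed confidence, all points of the diagram are thus classified except for a strip of width $O(1/N)$ in energy per atom. This power of $N$ cannot be improved. By (A), neighboring levels at $D\asymp D_0$ already differ by order $1/(N\ln N)$ per atom.

A possible probe is a $^{23}$Na atom in a $^{87}$Rb condensate, since their $F=1$ Landé factors agree to better than $10^{-3}$. Coherent spin exchange between these species has been observed [13], as has spin exchange between single impurities and a condensate [14]. The proof tolerates a static resonance mismatch up to $\delta_0/10$.

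The improvement has a cost. It requires an extra spin and a longer run than the half period, of order $\ln N$, used in Ref. [3]. We also assume no atom loss and constant $q$ and $\Omega$ during a run. We have not evaluated the constants, so the theorem establishes a scaling advantage and does not predict the performance at a particular atom number.

In conclusion, the excited-state phase of a ferromagnetic spinor gas can be read from one spin in one run. The measurement covers eigenstates, superpositions and mixtures, leaves the gas in its phase, and discards no data. Together with product-state preparation, it resolves the phase boundaries at the Heisenberg scale $1/N$.

---

# Supplemental Material

We first fix $D_0$ large and then take $N$ large. The sectors $M$ and $-M$ are equivalent, and our arguments treat both members of a pair $(M,M+1)$ alike. We may therefore take $M\ge0$ in proving (A) and (B). We consider energies within distance one of the given admissible level, so that $M+1\lesssim|E|^{3/5}$.

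## Level Doublets in the BA′ Phase

We use the rotor mapping of Ref. [15]. A state is a homogeneous polynomial of degree $N$ in the three Cartesian creation operators, and we evaluate it on the unit sphere. With $s=\sin\theta$ and $c=\cos\theta$, $\hat{\mathbf L}$ becomes the orbital angular momentum and $\hat N_s=Ns^2+sc\,\partial_\theta$.

Write the polynomial in sector $M$ as $e^{-F}s^{-1/2}u(\theta)e^{iM\phi}$, where $F=Nqs^2/2$. Define $v$ likewise in sector $M+1$. With $\mu=M+\frac12$ and $A=\partial_\theta-\mu\cot\theta$, the eigenvalue equations are

$$
A^\dagger Au=p^2u,\qquad AA^\dagger v=p^2v,\qquad p^2=\Lambda-2Nq+Nqs^2(2N+3-Nqc^2). \tag{S1}
$$

Here $\Lambda=2N(1-E)-M$ for $u$, and $\Lambda=2N(1-\tilde E)+M+1$ for $v$. The operators $\hat L_+$ and $\hat L_-$ act as $A-F'$ and $A^\dagger+F'$.

Both functions are regular at $\theta=0$. At $\theta=\pi/2$, inversion parity requires $u'=v=0$ if $N-M$ is even, and $u=v'=0$ otherwise. These are self-adjoint problems on $(0,\pi/2)$, in which the physical states span finite-dimensional invariant subspaces.

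The derivative $dp^2/d(s^2)=N^2q(2+3/N-q+2qs^2)$ has the sign of $q$ and magnitude $\asymp N^2$. The minimum of $p^2$ is thus at an endpoint, and equals $2ND+O(N)$. If $\vartheta$ is the distance from that endpoint,

$$
p^2\asymp ND+N^2\vartheta^2,\qquad \int_0^{\pi/2}\frac{d\theta}{p}\asymp\frac TN. \tag{S2}
$$

Hence $b=p'/(2p)$ obeys $|b|\lesssim N^2sc/p^2$, $|b'|\lesssim N^2/p^2$ and $|b|/p\lesssim1/D$. We also need

$$
W=\frac{N^2(1+\mu c^2)}{p^3},\qquad \int_0^{\pi/2}W\,d\theta\lesssim D^{-1/3}. \tag{S3}
$$

Indeed, the integral is $\lesssim\mu/D$ for $q>0$, and $\lesssim1/D+\mu T/N$ for $q<0$.

The pairs $(\xi,\chi)=(p^{1/2}u,-p^{-1/2}Au)$ and $(-p^{-1/2}A^\dagger v,\,p^{1/2}v)$ solve

$$
\xi'=a\xi-p\chi,\qquad \chi'=-a\chi+p\xi,\qquad a=\mu\cot\theta+\tau b, \tag{S4}
$$

with $\tau=1$ and $\tau=-1$, respectively. They satisfy the *same* boundary conditions, so we can interpolate in $\tau\in[-1,1]$.

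Put $\xi+i\chi=\rho e^{i\alpha}$, with $\alpha(0)=0$ and $\rho(\pi/2)=1$. Then $\alpha'=p-a\sin2\alpha$. Eigenvalues occur when $\alpha(\pi/2)$ lies in $\pi\mathbb Z$ for even $N-M$, or in $\pi(\mathbb Z+\frac12)$ for odd $N-M$.

We first control the amplitude. With $z=a/p$, Eq. (S4) gives

$$
(\rho^2-2z\xi\chi)'=-2z'\xi\chi,\qquad (\rho^2/z-2\xi\chi)'=(1/z)'\rho^2. \tag{S5}
$$

We have $z(\pi/2)=0$ and $|z'|\lesssim\mu/(\theta^2p)+W$. Both $|z|$ and the variation of $z$ on $[\theta,\pi/2]$ are therefore $\lesssim\mu/[p(0)\theta]+D^{-1/3}$. Set $\theta_0=K\mu/p(0)$ with a large constant $K$. The first identity and Grönwall's inequality yield

$$
\rho^2=1+O\!\left(\frac{\mu}{p(0)\theta}+D^{-1/3}\right)\asymp1\qquad(\theta\ge\theta_0). \tag{S6}
$$

Since $N\theta_0/p(0)\lesssim KD^{-1/3}$ is small, $p$ is nearly constant on $[0,\theta_0]$, and $(1/z)'\asymp p(0)/\mu$ there. The second identity then gives $\int_0^{\theta_0}\rho^2d\theta\asymp\theta_0$. Consequently, integrals of $\rho^2$ against $p$, $1/p$ or $W$ are comparable to the integrals of these weights alone.

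Varying the equation for $\alpha$ gives $\rho^2\delta\alpha(\theta)=\int_0^\theta(\rho^2\delta p-2\xi\chi\,\delta a)\,d\theta$. In particular,

$$
\partial_\Lambda\alpha(\pi/2)=\int_0^{\pi/2}\left(\frac{\rho^2}{2p}+\frac{2\tau b\,\xi\chi}{p^2}\right)d\theta\asymp\frac TN, \tag{S7}
$$

because the second term is smaller by $O(1/D)$. The level spacing in either sector is thus $\asymp1/T$.

For the $\tau$ derivative, insert $4p\xi\chi=2a\rho^2-(\xi^2-\chi^2)'$ and integrate by parts. For $\theta\ge\theta_0$,

$$
|\partial_\tau\alpha(\theta)|\lesssim\frac{|b|}{p}+\int_0^\theta W\rho^2d\theta\lesssim D^{-1/3}. \tag{S8}
$$

Following an eigenvalue from $\tau=1$ to $\tau=-1$ therefore changes $\Lambda$ by $O(ND^{-1/3}/T)$. Since also $\mu/N\lesssim D^{-1/3}/T$, the splitting bound in Eq. (6) follows. Along this path, $\alpha(\theta)$ changes by $O(D^{-1/3})$ for every $\theta\ge\theta_0$.

It remains to find the matrix elements. The identity $(\xi\chi)'=p(\xi^2-\chi^2)$ shows that $\int u^2$ and $\int v^2$ equal the integral (S7) at $\tau=1$ and $\tau=-1$. Both are thus $\asymp T/N$. Consider

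$$
I_+=\int v\,(A-F')u\,d\theta,\qquad I_-=\int u\,(A^\dagger+F')v\,d\theta .
$$

As $|F'|/p\lesssim1$, intervals of length $\ell\ge\theta_0$ at the two endpoints contribute $O(\ell)$. Between them, for fixed $\ell$ and $D\to\infty$, the two solutions have amplitudes $1+o(1)$ and phases that agree to $o(1)$. The integrands become

$$
-\sin^2\alpha-\frac{F'}{p}\sin\alpha\cos\alpha,\qquad -\cos^2\alpha+\frac{F'}{p}\sin\alpha\cos\alpha .
$$

Here $\alpha'\simeq p\gtrsim N\ell$, so the oscillating terms vanish on integration by parts. Hence $I_\pm\to-\pi/4$.

Since $I_\pm\neq0$ and $\hat L_\pm$ preserve the polynomial space, the partner of a physical state is physical. The product of the two expansion coefficients is independent of how the eigenvectors are normalized, so

$$
|\langle\tilde\psi|\hat L_+|\psi\rangle|^2=\frac{I_+I_-}{\int u^2\int v^2}\asymp\frac{N^2}{T^2}. \tag{S9}
$$

Finally, the coefficient of $\psi$ in $\hat L_-\hat L_+\psi$ is

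$$
\|\hat L_+\psi\|^2=\frac{\int[(Au)^2-F'^2u^2]}{\int u^2}\le\frac{\int p\rho^2}{\int u^2}\lesssim\frac{N^2}{T}. \tag{S10}
$$

The same calculation bounds $\|\hat L_-\tilde\psi\|^2$. This proves (A).

## Alternating Levels in the P′ and TF′ Phases

We now use Fock states, labeled by $n=N_s$. Sector $M$ occupies $n=M,M+2,\dots$, and sector $M+1$ the integers in between. Let $M_n$ be the magnetization at $n$. The diagonal elements of $\hat H$ are $qn-n(N-n-\frac12)/N$. The element between $n$ and $n+2$ is

$$
-\frac1{2N}\sqrt{[(n+2)^2-M_n^2](N-n)(N-n-1)} .
$$

Set $X=n+1$ and $Y=N-n+\frac12$. Multiply $\hat H-E$ on both sides by the diagonal matrix $\sqrt{2N/(XY)}$. This preserves the numbers of negative and zero eigenvalues. The result has diagonal $B(n)$ and off-diagonal $-J(n)$, where

$$
B=-2+\frac{\gamma_0}{X}+\frac{\gamma_1}{Y},\qquad J^2=\left[1-\frac{M_n^2-1}{X(X+2)}\right]\left[1+\frac{3}{4Y(Y-2)}\right], \tag{S11}
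$$

$$
\gamma_0=\frac{2N}{N+3/2}\Big(1+\frac1{2N}-q-E\Big)=-2E+O(1),\qquad \gamma_1=\gamma_0+2qN .
$$

In both phases, $q\gamma_0<0<q\gamma_1$. Admissibility makes $(M+1)^{3/2}/|\gamma_0|$ and $1/|\gamma_1|$ as small as we wish.

Extend the coefficients to $M-2\le n\le N+2$. Put $J(n)=0$ unless $M\le n\le N-2$. In $B$, replace the function $1/x$ by $4-4x$ for $x<\frac12$. The added sites are decoupled. On them $B$ is nonzero, with the sign of $\gamma_0$ at the left end and of $\gamma_1$ at the right end.

With $\bar X=\max(X,1)$ and $\bar Y=\max(Y,1)$, we have

$$
\operatorname{sgn}(q)\,[B(n+1)-B(n)]\asymp w(n)=\frac{|\gamma_0|}{\bar X^2}+\frac{|\gamma_1|}{\bar Y^2},
$$

$$
|J(n+1)-J(n)|\lesssim\frac{(M+1)^{3/2}}{\bar X^2}+\frac1{\bar Y^2}\ll w(n). \tag{S12}
$$

For the second bound, the first bracket in $J^2$ is $\gtrsim1/(M+1)$ and changes by $O[(M+1)/X^2]$ per step. At the left edge, $J$ jumps by $O[(M+1)^{-1/2}]$. At the right edge it jumps by $O(1)$.

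Let $n_j=M-2+2j$ run up to the last site of sector $M$. For $k=0,1,2$, let $\mathcal K_k(E)$ be $\operatorname{sgn}(q)$ times the tridiagonal matrix on the sites $n_j+k$. Then $\mathcal K_0$ and $\mathcal K_2$ describe sector $M$, and $\mathcal K_1$ describes sector $M+1$. This lattice shift is analogous to a Thouless pump [16].

By Eq. (S12) and diagonal dominance,

$$
\mathcal K_{k+1}(E)-\mathcal K_k(E)\asymp\operatorname{diag}(w_j),\qquad w_j=w(n_j), \tag{S13}
$$

as positive matrices. Moreover, $\mathcal K_2$ arises from $\mathcal K_0$ by exchanging one negative decoupled site for a positive one. The numbers $\nu_k(E)$ of negative eigenvalues therefore obey

$$
\nu_0-1=\nu_2\le\nu_1\le\nu_0 .
$$

Hence the levels of the two sectors alternate. It suffices to bound the distance between a level $E$ of sector $M$ and a level $\tilde E$ of sector $M+1$.

Interpolate linearly from $\mathcal K_0(E)$ to $\mathcal K_1(\tilde E)$, and on to $\mathcal K_2(E)$. We claim that every real zero mode $\zeta$ along this path satisfies

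$$
\sum_j\Big(\frac1{\bar X_j}+\frac1{\bar Y_j}\Big)\zeta_j^2\lesssim S\ln N,\qquad S=\sum_jw_j\zeta_j^2 . \tag{S14}
$$

The zero-mode equation is $J_j\zeta_{j+1}+J_{j-1}\zeta_{j-1}=B_j\zeta_j$, with interpolated coefficients. Following the method of Turán forms [17], define

$$
\Phi_j=J_j^2(\zeta_j^2+\zeta_{j+1}^2)-B_jJ_j\zeta_j\zeta_{j+1}.
$$

It vanishes at the left end and obeys

$$
\Phi_j-\Phi_{j-1}=(J_j^2-J_{j-1}^2)\zeta_j^2-(B_j-B_{j-1})J_{j-1}\zeta_{j-1}\zeta_j .
$$

Thus $|\Phi_j|\lesssim S$.

Let $\gamma$ be the smaller of $|\gamma_0|,|\gamma_1|$, and $x$ the corresponding one of $\bar X,\bar Y$. The other coefficient has modulus at least $|q|N$, so its variable contributes $O(S)$ to Eq. (S14). Fix a large constant $K$. Sites with $x\le2K\gamma$ or $x\ge N/(2K)$ also contribute $O(S)$, since $1/x\lesssim w$ there.

If any sites remain, then throughout $K\gamma<x<N/K$,

$$
J=1+O(1/K),\qquad B=-2\pm2|q|+O(1/K).
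$$

- The upper sign applies near $E_c$. Then $|B|$ stays below 2 by a fixed margin, and $\zeta_j^2\lesssim\Phi_j\lesssim S$.
- The lower sign applies near $E_{\max}$. Then $|B_j|>J_j+J_{j-1}$, so $|\zeta_j|$ obeys a maximum principle. Each of the ranges $K\gamma<x<2K\gamma$ and $N/(2K)<x<N/K$ has $\sum w_j\gtrsim1/K$. Each therefore contains a site with $\zeta_j^2\lesssim S$, and this bound extends to all sites between them.

In both cases, summing $1/x$ proves Eq. (S14).

Suppose now that $|E-\tilde E|\ln N$ is below a small constant. We have $|\partial_EB|\lesssim1/\bar X+1/\bar Y$. By Eqs. (S13) and (S14), the derivative of the matrix along the path is positive on every zero mode. Each ordered eigenvalue can thus cross zero only upward.

Initially, eigenvalue number $\nu_0+1$ is zero, so it is positive thereafter. At $\mathcal K_1(\tilde E)$ another eigenvalue, of index at most $\nu_0$, is zero. It too is positive thereafter. But eigenvalue number $\nu_0$ of $\mathcal K_2(E)$ is zero. This contradiction proves (B).

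## Dynamics of the Probe

We remove $\omega(t)$ by a rotation about $z$. The evolution then splits into orthogonal blocks, each consisting of sector $M$ with $|\!\uparrow\rangle$ and sector $M+1$ with $|\!\downarrow\rangle$. All bounds below are uniform in the block.

We use one standard result [18]. If the spectra of Hermitian matrices $\mathsf A,\mathsf B$ are at distance $g>0$, then

$$
\|\mathsf Z\|\le\frac{\pi}{2g}\|\mathsf{AZ}-\mathsf{ZB}\|. \tag{S15}
$$

By (A) and (B), the admissible levels below $E_{\max}-\sqrt N$ form doublets or singlets, separated from all other levels by some $\Delta\asymp1/\ln N$. Choose $\delta_0=\Delta/8$, and take $c_2/c_1$ small. Since $\|\hat V\|\le2$, these clusters stay separated throughout the sweep.

For large $N$ we have $D^{1/3}T\gtrsim D_0^{1/3}\ln N$, as is seen by treating $D\le\sqrt N$ and $D>\sqrt N$ separately. A large $D_0$ therefore makes every doublet splitting smaller than $\delta_0/8$.

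We allow a total offset of $\delta_0/4$, which leaves room for a static mismatch of $\delta_0/10$. It also accommodates terms $-\hat L_z^2/(2N)$ and $\kappa\hat L_z\hat\sigma_z/N$, if present. Within a block, these only shift $\delta$ by $O(N^{-2/5})$.

Next we bound the gap $g$ inside a doublet. For $|\delta|\ge\delta_0/2$, Weyl's inequality gives $g\ge\delta_0/4-4\kappa_0\gtrsim1/\ln N$.

For $|\delta|<\delta_0/2$ we have $\kappa\asymp\kappa_0$. Let $\Pi$ and $\Pi_0$ project onto the coupled and uncoupled doublet. Equations (6) and (S15) give

$$
\|\hat V\Pi_0\|\lesssim T^{-1/2},\qquad \|(1-\Pi_0)\Pi\|\lesssim\frac{\kappa}{\Delta}T^{-1/2}.
$$

On the uncoupled doublet, $\Pi_0\hat V\hat\sigma_z\Pi_0$ is a unitary times a number $\asymp1/T$. Expanding $\Pi\hat V\hat\sigma_z\Pi$ in $\Pi_0$ and $1-\Pi_0$, the remaining terms are $O[\kappa/(\Delta T)]$, which is smaller for small $c_2/c_1$.

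A two-level Hamiltonian $h$ with gap $g$ satisfies $\|[h,\mathsf Z]\|\le g\|\mathsf Z\|$ for Hermitian $\mathsf Z$. Since $[\hat H_{\rm tot},\hat\sigma_z]=2\kappa\hat V\hat\sigma_z$, we obtain

$$
g\ge2\kappa\|\Pi\hat V\hat\sigma_z\Pi\|\gtrsim\frac{\kappa}{T}\gtrsim\frac1{\ln^2N}. \tag{S16}
$$

The eigenvalue branches therefore never cross. The lower branch of a doublet starts at $|\psi,\uparrow\rangle$ and ends at $|\tilde\psi,\downarrow\rangle$. A singlet returns to itself.

Let $R$ project onto any set of these branches. Its spectrum is separated from the rest by $g\gtrsim\ln^{-2}N$. We apply the usual adiabatic argument [19], using Eq. (S15) to avoid any dependence on the number of levels.

Primes now denote derivatives with respect to $t/t_f$. The norms of $\hat H_{\rm tot}'$ and $\hat H_{\rm tot}''$ are at most $h_0\asymp1/\ln N$. Let $Z$ be the block-off-diagonal solution of $i[\hat H_{\rm tot},Z]=R'$. Differentiating this equation, $[\hat H_{\rm tot},R]=0$, and the block conditions gives

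$$
\|R'\|\lesssim\frac{h_0}{g},\qquad \|Z\|\lesssim\frac{h_0}{g^2},\qquad \|Z'\|\lesssim\frac{h_0}{g^2}+\frac{h_0^2}{g^3}.
$$

The propagator $U$ satisfies $t_f(U^\dagger RU)'=(U^\dagger ZU)'-U^\dagger Z'U$. Integration yields

$$
\|U^\dagger R(t_f)U-R(0)\|\lesssim\frac{\ln^4N}{t_f}. \tag{S17}
$$

Finally, consider the levels with $E\ge E_{\max}-\sqrt N$. Equation (1) implies $\hat L_x^2+\hat L_y^2\le2N(E_{\max}+1-\hat H)$. On their span, $\hat V$ thus has norm $O(N^{-1/4})$. By Duhamel's formula, their evolution differs from the uncoupled one by $O(t_fN^{-1/4})$. Together with Eq. (S17), this proves the theorem.

## Preparation of Near-Critical States

Let every atom occupy

$$
\sqrt{1-n_s}\,|0\rangle+e^{i\varphi}\sqrt{n_s/2}\,\big(|{+1}\rangle+|{-1}\rangle\big).
$$

Put $y=n_s$ for $q>0$ and $y=1-n_s$ for $q<0$. Then $\langle\hat H\rangle=\bar E+O(1)$, where

$$
\bar E-E_c=Ny\big[|q|-2(1-y)\cos^2\varphi\big]. \tag{S18}
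$$

The choice $\varphi=\pi/2$ covers all energies from $E_c$ to $E_{\max}$. The choice $\varphi=0$ with $y\le(2-|q|)/4$ covers those from $E_c$ down to the mean-field ground state. In both families, $Ny\asymp D=|\bar E-E_c|$.

Each spin component is a sum of $N$ independent bounded variables. Its second and fourth central moments are $O(N)$ and $O(N^2)$. Furthermore, $\langle\hat L_y\rangle=0$, $\langle\hat L_x\rangle^2\le4N^2y(1-y)$, and $(\Delta N_s)^2=Ny(1-y)$. Hence

$$
\Delta H\lesssim\sqrt{Ny(1-y)}+1\lesssim\sqrt{D'}+1,\qquad \langle\hat L_z^2\rangle=Nn_s\lesssim|\bar E|, \tag{S19}
$$

where $D'=\min(|\bar E|,|\bar E-qN|)\le D$. This proves Eq. (7).

Let $D\ge2D_0$, and apply Chebyshev's inequality to the commuting observables $\hat H$ and $\hat L_z$.

- If $\bar E\ge E_{\max}-\sqrt N/2$, the weight below $E_{\max}-\sqrt N$ is $O(N^{-1/2})$.
- Otherwise $D'\ge\min(D,\sqrt N/2)$. The weight with $|E-\bar E|>D'/2$ is $O(1/D')$, and the weight with $|M|>(|\bar E|/2)^{3/5}$ is $O(D'^{-1/5})$.

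All remaining levels are admissible and lie in the intended phase. The theorem then bounds the error of a single run by $O(\varepsilon+D^{-1/5}+N^{-1/10})$.
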